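\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Cyclic permutations and Perron units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Thurston (2014) showed that the entropies of postcritically finite interval maps are the logarithms of the weak Perron numbers. We determine the entropies of single periodic orbits. They are the logarithms of the weak Perron units, and the mixing orbits give exactly the Perron units greater than~$\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}
A periodic orbit of an interval map is described by the cyclic permutation that the map induces on its points.
Block, Guckenheimer, Misiurewicz and Young~\cite{BGMY} showed how this permutation bounds the topological entropy from below, and the best such bound is called the entropy of the cycle.
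Its extremal values for a given length have been studied extensively; see~\cite{ALM,MN}.
We ask which numbers occur at all.

For less rigid objects, the answer is known.
Lind~\cite{Lind} proved that the Perron numbers are the spectral radii of primitive integer matrices.
Thurston~\cite{Thurston} proved that the weak Perron numbers are the growth rates of postcritically finite interval maps; see \cite{Dickmann,RZ} for recent accounts.
In his theorem, the orbits of the turning points may merge.
The points of a periodic orbit cannot merge, and this forces its growth rate to be an algebraic unit.
We prove that there is no other restriction (Theorem~\ref{t:main}).
We also characterize the growth rates of mixing cycles and find all congruences that their lengths must satisfy.
To our knowledge, these sets of numbers have not been determined before.

Our question has an analog in the study of permutations in $\beta$-shifts.
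Elizalde~\cite{Elizalde} attached to each permutation the infimum of the bases in which it occurs.
Charlier and Steiner~\cite{CS} did the same for negative bases, and they showed that every Yrrap number is such an infimum.
Their idea is to fix the base and to pad an orbit with new points, which are placed so as to force the required digits.
We pad the tent map of slope~$\beta$ in a similar way.
Here the new points are turning points, and each of them is sent to another one along a prescribed sequence of digits.
As in~\cite{Lind}, lattice points near the Perron direction are written as sums of elements of a finite set.
Thurston already used such sums to build zigzag maps, subject to a parity condition, and he extracted roots by means of cycles of intervals.
The new step is to make the turning points permute each other in such a way that their unknown positions cancel from the equations for the digits.

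\section{Definitions and main results}
Let $\theta \in \mathcal{S}_n$, $n \ge 2$.
A map $f$ \emph{realizes}~$\theta$ if there are real numbers $x_1 < \cdots < x_n$ such that $f(x_i) = x_{\theta(i)}$ for all~$i$.
We study
\[
B(\theta) = \inf\{\beta > 0:\, \mbox{$\theta$ is realized by a $\beta$-Lipschitz map}\}.
\]
The permutation~$\theta$ is a \emph{cycle of length~$n$} if it has a single orbit.
In the notation of~\cite{CS}, it is then the circular permutation~$\tilde{\pi}$, where $\pi$ is the pattern of one period of the orbit.

We call $[x_i,x_{i+1}]$ the $i$th \emph{gap}, and we say that it \emph{covers} the $j$th gap if
\[
\min\{\theta(i),\theta(i+1)\} \le j < \max\{\theta(i),\theta(i+1)\}.
\]
Let $M_\theta$ be the $(n{-}1)\times(n{-}1)$ matrix with entry $(i,j)$ equal to~$1$ in this case and to~$0$ otherwise.
A $\beta$-Lipschitz map realizes~$\theta$ on given points if and only if the vector~$\ell$ of gap lengths satisfies $M_\theta\, \ell \le \beta \ell$.
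By the Collatz--Wielandt formula, $B(\theta)$ is therefore the spectral radius of~$M_\theta$.
Moreover, every continuous map of $[x_1,x_n]$ that realizes~$\theta$ on these points and is monotone on each gap has topological entropy $\log B(\theta)$, and no continuous interval map realizing~$\theta$ has smaller entropy; see \cite[Section~4.4]{ALM}.
A~cycle~$\theta$ is \emph{mixing} if $n \ge 3$ and some power of~$M_\theta$ is positive.

An algebraic integer $\beta \ge 1$ is a \emph{weak Perron number} if its Galois conjugates have modulus at most~$\beta$.
It is a \emph{Perron number} if $\beta > 1$ and all conjugates other than~$\beta$ have modulus less than~$\beta$.
It is a \emph{unit} if $\beta^{-1}$ is also an algebraic integer, and then $\beta^{-1} \in \mathbb{Z}[\beta]$.

\begin{theorem} \label{t:main}
Let $\beta \ge 1$.
There is a cycle~$\theta$ with $B(\theta) = \beta$ if and only if $\beta$ is a weak Perron unit.
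\end{theorem}

\begin{theorem} \label{t:mixing}
There is a mixing cycle~$\theta$ with $B(\theta) = \beta$ if and only if $\beta$ is a Perron unit and $\beta > \sqrt2$.
\end{theorem}

The lengths of these cycles are subject to an arithmetic condition.
For a unit~$\beta$, set
\[
\Lambda = \mathbb{Z}[\beta], \qquad o_n = 1 + \beta + \cdots + \beta^{n-1} \quad (n \ge 0),
\]
with $o_0 = 0$.
The map $x \mapsto \beta x + 1$ sends $o_n$ to $o_{n+1}$ and permutes the finite ring $\Lambda/2\Lambda$.
Hence the sequence $(o_n)$ is purely periodic modulo~$2\Lambda$.
We denote its least period by~$\tau(\beta)$, so that $o_n \in 2\Lambda$ if and only if $\tau(\beta)$ divides~$n$.

\begin{theorem} \label{t:length}
Every cycle~$\theta$ with $B(\theta) = \beta$ has length divisible by~$\tau(\beta)$.
Conversely, let $\beta > \sqrt2$ be a Perron unit, and let $Q \ge 1$ and $n_0$ be multiples of~$\tau(\beta)$.
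Then there are infinitely many mixing cycles~$\theta$ with $B(\theta) = \beta$ whose length is congruent to $n_0$ modulo~$Q$.
\end{theorem}

In particular, a Perron unit $\beta > \sqrt2$ comes from a cycle of odd length if and only if $\tau(\beta)$ is odd.
We do not know whether all sufficiently large multiples of $\tau(\beta)$ occur as lengths, since our construction only gives composite numbers.

Thurston's theorem also holds for real polynomials.
For polynomials with periodic critical points, we obtain the following counterpart.

\begin{theorem} \label{t:poly}
Consider the real polynomials of degree at least~$2$ whose critical points are all real, simple and periodic, restricted to the convex hull of their critical orbits.
Their topological entropies are exactly the logarithms of the weak Perron units.
Each value is attained by a polynomial whose critical points all lie on one orbit.
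\end{theorem}

\section{Examples}
Table~\ref{ta:1} lists the cycles of length at most~$4$, in one-line notation.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
\hline
$\beta$ & minimal polynomial & $\tau(\beta)$ & $\theta$ with $B(\theta) = \beta$ \\
\hline
$1$ & $x-1$ & $2$ & $21,\ 3421,\ 4312$ \\
$1.618$ & $x^2-x-1$ & $3$ & $231,\ 312$ \\
$1.839$ & $x^3-x^2-x-1$ & $4$ & $2341,\ 4123$ \\
$2.414$ & $x^2-2x-1$ & $4$ & $2413,\ 3142$ \\
\hline
\end{tabular}
\medskip
\caption{Growth rates of short cycles.}
\label{ta:1}
\end{table}

\begin{enumerate}
\item
Let $\theta = 2413$.
The rows of $M_\theta$ are $011$, $111$, $110$, and $(1,\sqrt2,1)$ is an eigenvector with eigenvalue $1+\sqrt2$.
Thus $\theta$ is realized by a map with slopes $\pm(1+\sqrt2)$.
By Theorem~\ref{t:length}, every cycle with this growth rate has length divisible by~$4$.

\item
Let $\theta = 564123$.
In the notation of Section~\ref{sec:matrices}, we have $\theta = 21 * 231$, so $B(\theta)$ is the square root of the golden ratio.
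This is a weak Perron unit but not a Perron number.

\item
The numbers $\sqrt2, 2, 3, 4, \ldots$ are growth rates of postcritically finite maps, but not of cycles.

\item
The real root $\beta \approx 1.325$ of $x^3-x-1$ is a Perron unit less than~$\sqrt2$.
It is the growth rate of a cycle, but not of a mixing one.

\item
Let $\beta = 2\cos(\pi/7) \approx 1.802$, with minimal polynomial $x^3-x^2-2x+1$.
Its other conjugates are approximately $-1.247$ and $0.445$, and the latter is smaller than $1/\beta$.
Such small conjugates are no obstruction.
As $\tau(\beta) = 7$, there are mixing cycles of odd length with growth rate~$\beta$.
\end{enumerate}

\section{Matrices of permutations} \label{sec:matrices}
We begin with the necessary conditions.
They are known, see e.g.~\cite{Bernhardt,Du} for the statements on~$M_\theta$, and we include the short proof.

\begin{proposition} \label{p:necessary}
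For every $\theta \in \mathcal{S}_n$, $n \ge 2$, the number $\beta = B(\theta)$ is a weak Perron unit.
If $\theta$ is a cycle, then $\tau(\beta)$ divides~$n$.
\end{proposition}

\begin{proof}
Let $\theta$ act on $\{x \in \mathbb{Z}^n:\, \sum_i x_i = 0\}$ by $e_i \mapsto e_{\theta(i)}$, where $e_1,\ldots,e_n$ is the standard basis of~$\mathbb{Z}^n$.
In the basis $(e_{i+1}-e_i)_{1\le i<n}$, the matrix of this action is obtained from $M_\theta$ by multiplying the $i$th row by the sign of $\theta(i+1)-\theta(i)$.
Hence $\det M_\theta = \pm1$, and all eigenvalues of~$M_\theta$ are units.
As $M_\theta$ is nonnegative, its spectral radius $\beta \ge 1$ is an eigenvalue.
The conjugates of~$\beta$ are eigenvalues too, so $\beta$ is a weak Perron unit.

If $\theta$ is a cycle, then the action has characteristic polynomial $1+x+\cdots+x^{n-1}$.
This is congruent modulo~$2$ to the characteristic polynomial of~$M_\theta$, which vanishes at~$\beta$.
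Thus $o_n \in 2\Lambda$.
\end{proof}

The next two lemmas reduce Theorem~\ref{t:main} to Theorem~\ref{t:mixing}.
Both are classical; see \cite{ALM,MN} and~\cite{Boyd} respectively.
For cycles $\rho \in \mathcal{S}_N$ and $\theta \in \mathcal{S}_n$, order $\{1,\ldots,N\} \times \{1,\ldots,n\}$ lexicographically and define the cycle $\rho * \theta$ of length~$Nn$ by
\[
(a,k) \mapsto \begin{cases}(\rho(a),\theta(k)) & \mbox{if}\ a = 1, \\ (\rho(a),k) & \mbox{if}\ a \ne 1.\end{cases}
\]

\begin{lemma} \label{l:product}
We have $B(\rho * \theta) = \max\{B(\rho), B(\theta)^{1/N}\}$.
\end{lemma}

\begin{proof}
Call a gap inner if its endpoints have the same first coordinate, and outer otherwise.
Inner gaps cover only inner gaps, so $M_{\rho*\theta}$ is block triangular.
The block of the outer gaps is~$M_\rho$.
The $N$th power of the block of the inner gaps is block diagonal, with all diagonal blocks equal to~$M_\theta$.
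\end{proof}

\begin{lemma} \label{l:power}
Every weak Perron number $\beta > 1$ has a power that is a Perron number.
\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_k$ be the conjugates of modulus~$\beta$.
Then $\beta_1 \cdots \beta_k = \epsilon \beta^k$ with $\epsilon = \pm1$.
A Galois automorphism sending $\beta$ to $\beta_j$ maps this product to $\epsilon \beta_j^k$, which has modulus~$\beta^k$.
It must therefore permute $\beta_1,\ldots,\beta_k$, and we get $\beta_j^k = \beta^k$.
Hence $\beta^k$ is a Perron number.
\end{proof}

\section{Padding the tent map} \label{sec:padding}
In this section, $\beta > \sqrt2$ is any real number.
We show that a cycle with growth rate~$\beta$ exists whenever a finite system of equations in digits has a solution.

Let $g(x) = 1 - \beta|x|$ be the tent map, and set
\[
\xi = \frac{1}{\beta+1}, \qquad y = \frac{1+\xi}{\beta}, \qquad w = \Big(1-\frac{2}{\beta^2}\Big)\xi, \qquad J = [-w,w].
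\]
Then $0 < w < \xi < y$, $g(\pm w) = y$, $g(y) = -\xi$ and $g(\pm\xi) = \xi$.
We will modify $g$ only on~$J$.
For $j \ge 1$, let
\[
\chi_j(x) = y + \beta^{-2j}(\xi - x).
\]
Since $\xi + w < 2\xi = \beta^2(\xi-w)$, we have
\begin{equation} \label{e:levels}
y < \cdots < \chi_3(J) < \chi_2(J) < \chi_1(J),
\end{equation}
where an inequality between sets is meant to hold for all their elements.

A \emph{frame} is a sequence $-w = t_0 < t_1 < \cdots < t_s = w$ with $s \ge 3$ odd.
It defines the affine maps
\[
F_i(x) = y + (-1)^i \beta\, (x-t_i) \qquad (0 \le i \le s).
\]
Here, $F_0(x) = 1+\beta x$ and $F_s(x) = 1-\beta x$ are the two branches of~$g$.
For $1 \le i \le s$, the graphs of $F_{i-1}$ and $F_i$ meet at the \emph{corner} $(p_i,q_i)$, with
\[
p_i = \frac{t_{i-1}+t_i}{2}, \qquad q_i = y + (-1)^{i-1} D_i, \qquad D_i = \frac{\beta\,(t_i-t_{i-1})}{2}.
\]
We set $p_{s+1} = p_1$.
Together with the frame, we fix an integer $h \ge 1$ such that
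\begin{equation} \label{e:h}
\chi_h(J) < y + \tfrac12 \min_{1\le i\le s} D_i.
\end{equation}
For $0 \le a \le s$ and $j \ge h$, let
\[
\psi_{a,j}(x) = F_a^{-1}(\chi_j(x)) = t_a + (-1)^a \beta^{-2j-1} (\xi-x), \qquad \psi_a = \psi_{a,h+1}.
\]
The interval $\psi_{a,j}(J)$ lies to the right of~$t_a$ for even~$a$, to the left of~$t_a$ for odd~$a$, and within distance $\frac14 \min_i (t_i-t_{i-1})$ of~$t_a$ by~\eqref{e:h}.
Therefore,
\begin{equation} \label{e:digits}
\psi_{a,j}(J) \subset J, \qquad \psi_0(J) < \psi_1(J) < \cdots < \psi_s(J).
\end{equation}
The indices~$a$ play the role of digits.

For $1 \le i \le s$, set $h_i = h$ if $i$ is odd and $h_i = h+2$ if $i$ is even.
An \emph{$i$-prefix of length~$N$} is a map
\[
\alpha = \chi_{h_i} \circ \psi_{a,j} \quad \mbox{or} \quad \alpha = \chi_{h_i} \circ \psi_{a,j} \circ \psi_0, \qquad a \in \{0,s\},\ j > h,
\]
with slope $(-1)^{i-1} \beta^{-N}$.
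It satisfies $\alpha(J) \subset \chi_{h_i}(J)$.
There are $i$-prefixes of all sufficiently large lengths: the first form gives the odd lengths, the second one gives the even lengths, and the choice of~$a$ determines the sign of the slope.

\begin{proposition} \label{p:padding}
Let $m \ge 1$ with $\gcd(s,2m+1) = 1$.
Suppose that, for each $1 \le i \le s$, there are an $i$-prefix $\alpha_i$ of length~$N_i$ and digits $a_{i,1}, \ldots, a_{i,m} \in \{2,4,\ldots,s-1\}$ such that
\begin{equation} \label{e:main}
\alpha_i^{-1}(q_i) - \psi_s(p_{i+1}) = \sum_{l=1}^m (t_{a_{i,l}} - t_0).
\end{equation}
Then there is a mixing cycle~$\theta$ with $B(\theta) = \beta$, of length $(2m+1) \sum_{i=1}^s n_i$, where $n_i = N_i + 2h + 4$.
\end{proposition}

The proof relies on two lemmas.
The first one describes how points of height slightly above~$y$ return to~$J$.

\begin{lemma} \label{l:return}
Let $j \ge 1$ and $x \in J$.
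Then $g^k(\chi_j(x)) \notin J$ for $0 \le k < 2j$, and $g^{2j}(\chi_j(x)) = x$.
As affine maps, $\chi_j^{-1} = F_s^{2j-2} \circ F_0 \circ F_s$.
\end{lemma}

\begin{proof}
Let $u = \beta^{-2j}(\xi-x) > 0$.
Applying $F_s$, then $F_0$, and then $F_s$ repeatedly to $\chi_j(x) = y+u > w$, we obtain $-\xi-\beta u < -w$ and then $\xi - (-\beta)^k u$ for $2 \le k \le 2j$.
The last of these points is~$x$.
The points with odd~$k$ are greater than~$\xi$.
Those with even $k < 2j$ are greater than~$w$, because $\beta^k u \le \beta^{-2}(\xi+w) < \xi-w$.
Hence these points form the orbit of $\chi_j(x)$ under~$g$.
\end{proof}

The second lemma says that a corner can be replaced by a zigzag, and that the corner is then the alternating sum of the vertices of the zigzag; see Figure~\ref{f:zigzag}.
For $x \in \mathbb{R}^{2m+1}$, write $\langle x \rangle = x_1 - x_2 + \cdots + x_{2m+1}$.

\begin{figure}[ht]
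\centering
\begin{tikzpicture}[scale=1.6]
\draw[thick](0,0)--(1,1)--(1.3,.7)--(1.7,1.1)--(2.1,.7)--(2.4,1)--(3.4,0);
\draw[dashed](1,1)--(1.7,1.7)--(2.4,1);
\fill(1.7,1.7) circle (.025);
\fill(1,1) circle (.025);
\fill(2.4,1) circle (.025);
\node[above] at (1.7,1.7){$(p_i,q_i)$};
\node[above left] at (1,1){$(c_1,v_1)$};
\node[above right] at (2.4,1){$(c_5,v_5)$};
\node[left] at (.35,.45){$F_{i-1}$};
\node[right] at (3.05,.45){$F_i$};
\end{tikzpicture}
\caption{A corner replaced by a zigzag, for odd $i$ and $m = 2$.}
\label{f:zigzag}
\end{figure}

\begin{lemma} \label{l:zigzag}
Let $1 \le i \le s$, and let $v \in \mathbb{R}^{2m+1}$ satisfy $\langle v \rangle = q_i$ and $(-1)^{i+k}(v_k - v_{k+1}) > 0$ for $1 \le k \le 2m$.
Define $c \in \mathbb{R}^{2m+1}$ by
\[
c_1 = F_{i-1}^{-1}(v_1), \qquad c_{k+1} = c_k + |v_{k+1}-v_k|/\beta.
\]
Then $c_{2m+1} = F_i^{-1}(v_{2m+1})$ and $\langle c \rangle = p_i$.
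\end{lemma}

\begin{proof}
Set $L_0 = F_{i-1}$.
For $1 \le k \le 2m+1$, let $L_k$ be the affine map with slope $(-1)^{i+k-1}\beta$ and $L_k(c_k) = v_k$.
Then we also have $L_{k-1}(c_k) = v_k$, hence
\[
2v_k = L_k(0) + L_{k-1}(0), \qquad 2\beta c_k = (-1)^{i+k} \big(L_k(0) - L_{k-1}(0)\big).
\]
Both alternating sums telescope:
\[
2\langle v \rangle = L_{2m+1}(0) + L_0(0), \qquad 2\beta \langle c \rangle = (-1)^{i-1} \big(L_{2m+1}(0) - L_0(0)\big).
\]
This means that $L_0(\langle c \rangle) = L_{2m+1}(\langle c \rangle) = \langle v \rangle = q_i$.
Since $L_0 = F_{i-1}$, we get $\langle c \rangle = p_i$.
Now $L_{2m+1}$ and $F_i$ have the same slope and agree at~$p_i$, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:padding}]
We replace each corner by a zigzag with $2m+1$ turning points $c_{i,k}$, and we attach to these points the digits
\[
z_{i,1} z_{i,2} \cdots z_{i,2m+1} = a_{i,1}\, 0\, a_{i,2}\, 0 \cdots a_{i,m}\, 0\, s.
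\]
In $c_{i+1,k+1}$, the first index is read modulo~$s$ and the second one modulo~$2m+1$.

We first find the positions of the turning points.
Let $C$ be the set of families $(c_1,\ldots,c_s)$ of vectors $c_i \in J^{2m+1}$ with $\langle c_i \rangle = p_i$.
It is compact and convex, and it contains the family given by $c_{i,k} = p_i$.
For $c \in C$, set
\begin{equation} \label{e:v}
v_{i,k} = \alpha_i\big(\psi_{z_{i,k}}(c_{i+1,k+1})\big) \in \chi_{h_i}(J).
\end{equation}
We have $z_{i,k} = 0$ for even~$k$ and $z_{i,k} \ge 2$ for odd~$k$, and the slope of $\alpha_i$ has sign $(-1)^{i-1}$.
By~\eqref{e:digits}, this gives $(-1)^{i+k}(v_{i,k} - v_{i,k+1}) > 0$ for $1 \le k \le 2m$.

Let $\kappa = \beta^{-2h-3}$.
For even~$a$, the map $\psi_a = \psi_0 + t_a - t_0$ has slope~$-\kappa$, while $\psi_s$ has slope~$\kappa$.
Writing $x = c_{i+1}$, we obtain that
\begin{align*}
\sum_{k=1}^{2m+1} (-1)^{k-1} \psi_{z_{i,k}}(c_{i+1,k+1}) & = \sum_{l=1}^m \big(t_{a_{i,l}} - t_0 - \kappa x_{2l} + \kappa x_{2l+1}\big) + \psi_s(x_1) \\
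& = \sum_{l=1}^m (t_{a_{i,l}} - t_0) + \psi_s(\langle x \rangle) = \alpha_i^{-1}(q_i),
\end{align*}
by~\eqref{e:main} and $\langle x \rangle = p_{i+1}$.
As $\alpha_i$ is affine and the signs add up to~$1$, it follows that $\langle v_i \rangle = q_i$, whatever the choice of $c \in C$.

Let $c'_i$ be the vector that Lemma~\ref{l:zigzag} associates with~$v_i$.
Then $\langle c'_i \rangle = p_i$.
The coordinates of $c'_i$ increase from a point of $\psi_{i-1,h_i}(J)$ to a point of $\psi_{i,h_i}(J)$, so they lie in~$J$.
Thus $c \mapsto c'$ maps $C$ continuously into itself.
By Brouwer's theorem it has a fixed point, which we denote by~$c$ from now on.

Next, we define the map.
For $1 \le i < s$, the points $c_{i,2m+1}$ and $c_{i+1,1}$ belong to $\psi_{i,h_i}(J)$ and $\psi_{i,h_{i+1}}(J)$ respectively.
For odd~$i$, $F_i$ is decreasing and $(h_i,h_{i+1}) = (h,h+2)$.
For even~$i$, $F_i$ is increasing and $(h_i,h_{i+1}) = (h+2,h)$.
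In both cases, \eqref{e:levels} gives the first of the inequalities
\begin{equation} \label{e:order}
\begin{gathered}
c_{i,2m+1} < \psi_i(J) < c_{i+1,1} \qquad (1 \le i < s), \\
-w < \psi_{0,j}(J) < c_{1,1}, \quad c_{s,2m+1} < \psi_{s,j}(J) < w \qquad (j > h).
\end{gathered}
\end{equation}
The other ones follow in the same way from $h_1 = h_s = h$.
Let $f:\, \mathbb{R} \to \mathbb{R}$ be equal to $F_0$ on $(-\infty,c_{1,1}]$, to $F_i$ on $[c_{i,2m+1},c_{i+1,1}]$ for $1 \le i < s$, and to $F_s$ on $[c_{s,2m+1},\infty)$.
On each $[c_{i,k},c_{i,k+1}]$, $1 \le k \le 2m$, let $f$ be affine with values $v_{i,k}$ and $v_{i,k+1}$ at the endpoints.
By Lemma~\ref{l:zigzag}, $f$ is continuous with slopes~$\pm\beta$, and its turning points are exactly the~$c_{i,k}$.
It agrees with~$g$ outside the interior of~$J$.

By Lemma~\ref{l:return} and~\eqref{e:order}, we have, for all $x \in J$,
\begin{equation} \label{e:inverse}
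f^{2j}(\chi_j(x)) = x \quad (j \ge 1), \qquad f^{2j+1}(\psi_{a,j}(x)) = x \quad (j = h+1,\ \mbox{or}\ j > h,\ a \in \{0,s\}),
\end{equation}
and none of these orbits meets a turning point before arriving at~$x$.
In view of~\eqref{e:v}, the orbit of $c_{i,k}$ therefore meets its next turning point after $1 + N_i + (2h+3) = n_i$ steps, and this point is $c_{i+1,k+1}$.
Since $s$ and $2m+1$ are coprime, all turning points lie on a single periodic orbit~$P$, of length $(2m+1) \sum_i n_i$.
Let $\theta$ be the cycle that $f$ realizes on~$P$.
On each gap, $f$ is affine with slope~$\pm\beta$.
Hence the vector of gap lengths is a positive eigenvector of~$M_\theta$ with eigenvalue~$\beta$, and $B(\theta) = \beta$.

It remains to show that $\theta$ is mixing.
Call an interval \emph{large} if its image under some iterate of~$f$ contains~$J$.
By~\eqref{e:inverse}, every $\psi_a(J)$ is large, hence so is $[c_{i,2m+1},c_{i+1,1}]$ for $1 \le i < s$.
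The map $f^{N_i+1}$ sends one endpoint of $[c_{i,k},c_{i,k+1}]$, $1 \le k \le 2m$, into $\psi_0(J)$ and the other one into some $\psi_a(J)$ with $a \ge 2$.
The image of this interval thus contains $\psi_1(J)$.
Consequently, every interval containing two turning points is large.
Every nondegenerate interval containing~$\xi$ is large as well.
Indeed, this interval or its image contains $[\xi - 2\xi\beta^{-2j},\xi]$ for some $j \ge 1$, which is mapped by $f^{2j}$ onto $[-\xi,\xi] \supset J$.

Suppose that a gap~$A$ is not large.
Then each $f^k(A)$ contains at most one turning point and does not contain~$\xi$.
The turning points are less than~$\xi$ and their images are greater than~$\xi$, so $f^k(A)$ and $f^{k+1}(A)$ cannot both contain a turning point.
Therefore, $|f^{k+2}(A)| \ge \frac{\beta^2}{2} |f^k(A)|$ for all $k \ge 0$.
This is impossible, because $\beta^2 > 2$ and the convex hull of~$P$ is invariant.
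Hence all gaps are large.

By~\eqref{e:inverse}, we have $f^k(J) \supset J$ for all odd $k \ge 2h+3$, and thus for all sufficiently large~$k$.
As $J$ meets~$P$, it follows that $f^k(A) \supset P$ for each gap~$A$ and all sufficiently large~$k$.
Then $f^k(A)$ contains every gap, i.e., $M_\theta^k$ is positive.
\end{proof}

\section{Choice of the digits}
We now solve the equations~\eqref{e:main}.
Throughout this section, $\beta > \sqrt2$ is a Perron unit of degree~$d$.
For $x, x' \in \Lambda$, we write $x \equiv x'$ if $x - x' \in 2\Lambda$.
We denote by $x^*$ the largest modulus of the images of~$x$ under the $d-1$ embeddings of $\mathbb{Q}(\beta)$ into~$\mathbb{C}$ other than the identity, so that $\beta^* < \beta$.
Since $\Lambda$ contains all negative powers of~$\beta$, every coset of $2\Lambda$ or $4\Lambda$ is dense in~$\mathbb{R}$.

\begin{proposition} \label{p:digits}
Let $Q \ge 1$ and $n_0$ be multiples of~$\tau(\beta)$.
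There is a frame such that, for all sufficiently large~$m$, the equations~\eqref{e:main} have a solution with $\sum_{i=1}^s n_i$ congruent to $n_0$ modulo~$Q$.
\end{proposition}

The first lemma is a variant of the cone argument in~\cite{Lind}, with a prescribed number of terms.

\begin{lemma} \label{l:sums}
For each $S \ge 1$, there are $R, \varepsilon > 0$ and a nonempty finite set $E \subset \Lambda \cap (0,\infty)$ with the following property.
If $m \ge 1$ and $x \in \Lambda$ satisfy $mR \le x \le mRS$ and $x^* \le \varepsilon m$, then $x$ is a sum of exactly $m$ elements of~$E$.
\end{lemma}

\begin{proof}
Let $[x] \in \mathbb{Z}^d$ be the coordinate vector of~$x$ in the basis $1,\beta,\ldots,\beta^{d-1}$, and let $\|\cdot\|$ be the maximum norm.
Let $e \in \mathbb{R}^d$ be the coefficient vector of the polynomial of degree less than~$d$ that equals $1$ at~$\beta$ and $0$ at the other conjugates of~$\beta$.
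By Lagrange interpolation, there is $\varepsilon > 0$ such that $\|[x] - xe\| \le x^*/\varepsilon$ for all $x \in \Lambda$.
Set $R = 1 + 2\sum_{k=0}^{d-1} \beta^k$ and
\[
E = \big\{\eta \in \Lambda:\, \|[\eta] - ue\| \le 2\ \mbox{for some}\ u \in [R,RS]\big\}.
\]
This set is finite and nonempty.
Its elements are positive, since $\|[\eta] - ue\| \le 2$ implies that $|\eta - u| \le R-1$.

Given $x$ as in the statement, write each coordinate $x_k$ of $[x]$ as a sum of $m$ integers from $\{\lfloor x_k/m \rfloor, \lceil x_k/m \rceil\}$.
This expresses $x$ as a sum of $m$ elements $\eta \in \Lambda$ with $\|[\eta] - [x]/m\| \le 1$.
As $\|[x]/m - (x/m)\,e\| \le 1$ and $x/m \in [R,RS]$, they all belong to~$E$.
\end{proof}

The second lemma provides a frame with prescribed digits.
Its corners have to lie on a single orbit modulo~$2\Lambda$, because they will be joined into one cycle.

\begin{lemma} \label{l:frame}
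For each nonempty finite set $U \subset 2\Lambda \cap (0,2w)$, there is a frame with $U \subset \{t_a - t_0:\, a = 2,4,\ldots,s-1\}$ such that each $p_i$ lies in~$\Lambda$ and satisfies $p_i \equiv o_{e_i}$ for some $e_i \ge 0$.
\end{lemma}

\begin{proof}
We first enlarge $U \cup \{0\}$ to a set $0 = u_0 < u_1 < \cdots < u_k < 2w$ in $2\Lambda$ such that $u_k \in 4\Lambda$ and
\[
(u_l - u_{l-1})/2 \equiv \beta^{j_l} \quad \mbox{for some}\ j_l \ge 0 \qquad (1 \le l \le k).
\]
To this end, add an element of $4\Lambda$ between $\max U$ and $2w$.
For any two consecutive elements $u < u'$, the number $(u'-u)/2$ is congruent to a sum of $b \ge 1$ powers of~$\beta$; here we use $0 \equiv 1+1$ if necessary.
We insert $b-1$ increasing points between $u$ and~$u'$ in the cosets of $4\Lambda$ given by the partial sums, which is possible by density.

Set $s = 2k+1$, $t_{2l} = u_l - w$ and $t_s = w$.
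For $1 \le l \le k$, choose $p_{2l-1} \in o_{j_l} + 2\Lambda$ strictly between $t_{2l-2}$ and $(t_{2l-2}+t_{2l})/2$, and set $t_{2l-1} = 2p_{2l-1} - t_{2l-2}$.
This gives a frame, with
\[
p_{2l} = p_{2l-1} + (u_l - u_{l-1})/2 \equiv o_{j_l} + \beta^{j_l} = o_{j_l+1}, \qquad p_s = u_k/2 \equiv o_0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:digits}]
Let $R$, $\varepsilon$ and $E$ be given by Lemma~\ref{l:sums} for $S = 3\beta^Q$.
Choose $r \ge 0$ such that $U = 2\beta^{-r} E$ is contained in $(0,2w)$.
Since $\beta$ is a unit, we have $U \subset 2\Lambda$.
Take the frame of Lemma~\ref{l:frame}, and fix $h$ as in~\eqref{e:h}.

We have $F_0(0) = 1$ and $F_i(0) - F_{i-1}(0) = \pm 2\beta p_i \in 2\Lambda$.
Hence every $F_i$ maps $\Lambda$ to itself and acts on $\Lambda/2\Lambda$ as $x \mapsto \beta x + 1$.
Set $e_{s+1} = e_1$.
As $\tau(\beta)$ divides $Q$ and~$n_0$, we can choose integers $\nu_1,\ldots,\nu_s$ such that $\nu_i$ is congruent to $e_{i+1} - e_i$ modulo $\tau(\beta)$ and $\sum_i \nu_i = n_0$.

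Given~$m$, let $N_i$ be the integer such that $n_i = N_i + 2h + 4$ is congruent to $\nu_i$ modulo~$Q$ and
\begin{equation} \label{e:N}
4mR \le \beta^{N_i+r} D_i < 4mR\, \beta^Q.
\end{equation}
If $m$ is large, then so is~$N_i$, and we can choose an $i$-prefix $\alpha_i$ of length~$N_i$.
We show that Lemma~\ref{l:sums} applies to
\[
X_i = \frac{\beta^r}{2} \big(\alpha_i^{-1}(q_i) - \psi_s(p_{i+1})\big).
\]

By Lemma~\ref{l:return}, the map $G_i = \psi_s^{-1} \circ \alpha_i^{-1} \circ F_i$ is a composition of $n_i$ maps from $\{F_0,\ldots,F_s\}$.
As $q_i = F_i(p_i)$ and $\psi_s$ has slope $\beta^{-2h-3}$, we have
\begin{equation} \label{e:X}
X_i = \beta^{r-2h-3}\, \frac{G_i(p_i) - p_{i+1}}{2}.
\end{equation}
Since $G_i(p_i) \equiv o_{e_i+n_i} \equiv o_{e_{i+1}} \equiv p_{i+1}$, it follows that $X_i \in \Lambda$.

Next, the slope of $\alpha_i$ is $(-1)^{i-1}\beta^{-N_i}$, so
\[
X_i = \frac{\beta^{N_i+r}}{2}\, (-1)^{i-1} \big(q_i - \alpha_i(\psi_s(p_{i+1}))\big).
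\]
Here, $(-1)^{i-1}(q_i - y) = D_i$, and $|\alpha_i(\psi_s(p_{i+1})) - y| < D_i/2$ by \eqref{e:levels} and~\eqref{e:h}.
Therefore, $X_i$ lies between $\frac14 \beta^{N_i+r} D_i$ and $\frac34 \beta^{N_i+r} D_i$, and \eqref{e:N} gives that $mR \le X_i \le mRS$.

Finally, fix $\gamma$ with $\max\{1,\beta^*\} < \gamma < \beta$.
For all $x \in \Lambda$ and $0 \le a \le s$, we have $F_a(x)^* \le \beta^* x^* + K$, where $K$ depends only on the frame.
Hence $G_i(p_i)^* = O(\gamma^{n_i})$ as $m \to \infty$.
By \eqref{e:X} and~\eqref{e:N}, we get $X_i^* = O(\gamma^{N_i}) = o(m)$.

For all sufficiently large~$m$, each $X_i$ is thus a sum of $m$ elements of~$E$.
Then $\alpha_i^{-1}(q_i) - \psi_s(p_{i+1})$ is a sum of $m$ elements of~$U$.
Each of them is of the form $t_a - t_0$ with $a \in \{2,4,\ldots,s-1\}$, which proves~\eqref{e:main}.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{t:length}]
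The first statement is contained in Proposition~\ref{p:necessary}.
For the second one, take the frame of Proposition~\ref{p:digits}, and let $m$ be any sufficiently large multiple of~$sQ$.
Then $2m+1$ is congruent to~$1$ modulo~$sQ$.
Proposition~\ref{p:padding} gives a mixing cycle with growth rate~$\beta$, whose length $(2m+1)\sum_i n_i$ is congruent to $n_0$ modulo~$Q$.
This length tends to infinity with~$m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
Every Perron unit greater than $\sqrt2$ occurs by Theorem~\ref{t:length}.
Conversely, let $\theta$ be mixing and $\beta = B(\theta)$.
By the Perron--Frobenius theorem and Proposition~\ref{p:necessary}, $\beta$ is a Perron unit.
Take the entries of a positive eigenvector of~$M_\theta$ as gap lengths, and consider the map that realizes~$\theta$ and is affine on each gap.
It is a Markov map with slopes $\pm\beta$, $\beta > 1$, and with a primitive transition matrix, hence it is transitive.
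A transitive continuous interval map has entropy at least $\log \sqrt2$, by a theorem of Blokh~\cite{Blokh}; see also~\cite{Ruette}.
Thus $\beta \ge \sqrt2$, and equality is impossible because $\sqrt2$ is not a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The condition is necessary by Proposition~\ref{p:necessary}.
For $\beta = 1$, take $\theta = 21$.
Let now $\beta > 1$ be a weak Perron unit.
By Lemma~\ref{l:power}, there is $N \ge 2$ such that $\beta^N$ is a Perron unit, and then all powers of $\beta^N$ are Perron units.
Let $\rho_0$ be any cycle of length~$N$, and set $\rho_{k+1} = 21 * \rho_k$.
The cycle $\rho_k$ has length $2^k N$, and $B(\rho_k) = B(\rho_0)^{1/2^k}$ by Lemma~\ref{l:product}.
Choose $k$ such that $B(\rho_k) \le \beta$ and $\beta^{2^k N} > \sqrt2$.
By Theorem~\ref{t:mixing}, there is a cycle~$\theta$ with $B(\theta) = \beta^{2^k N}$.
Then $B(\rho_k * \theta) = \beta$, again by Lemma~\ref{l:product}.
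\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
A polynomial as in the statement permutes the union of its critical orbits and is monotone between consecutive points of this set.
If the set is a single point, then the entropy is~$0$.
Otherwise, the entropy is $\log B(\theta)$ for some permutation~$\theta$, and Proposition~\ref{p:necessary} applies.

For the converse, we use the following realization theorem, which rests on work of Thurston and Poirier; see~\cite{BMS,Poirier}.
Let $\phi$ be a continuous map of $[0,N]$ that sends integers to integers, sends $\{0,N\}$ into itself, and is affine and nonconstant on each $[j,j+1]$.
Suppose that each $[j,j+1]$ has an iterated image containing an interior turning point of~$\phi$.
Then there are a real polynomial~$f$ and points $x_0 < \cdots < x_N$ with $f(x_j) = x_{\phi(j)}$ for all~$j$, such that the critical points of~$f$ are simple and are exactly the $x_j$ with $j$ an interior turning point of~$\phi$.

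The entropy~$0$ is attained by~$x^2$.
For a weak Perron unit $\beta > 1$, Theorem~\ref{t:main} gives a cycle $\theta \in \mathcal{S}_n$ with $B(\theta) = \beta$.
We have $n \ge 3$, so $\theta$ is not monotone.
Set $N = n+1$ and $\phi(j) = \theta(j)$ for $1 \le j \le n$, and choose $\phi(0), \phi(N) \in \{0,N\}$ such that $1$ and $n$ are not turning points.
Every interval $[j,j+1]$ has an endpoint on the periodic orbit $\{1,\ldots,n\}$, and this orbit contains all interior turning points of~$\phi$.
Hence the realization theorem applies.
The critical points of the resulting polynomial lie on the orbit $\{x_1,\ldots,x_n\}$, and its entropy on $[x_1,x_n]$ is $\log B(\theta) = \log \beta$.
\end{proof}

\end{document}
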